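\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Twisted doubles and Euclidean 4--spaces\\ with few symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taylor proved that a smoothing of $\R^4$ has only finite isometry groups if it
contains a barrier $3$--sphere whose inside embeds in no integral homology
$4$--sphere. We give a short proof. The main point is that a circle action
supplies arbitrarily large compact domains, two copies of which can be glued
together to form a homology sphere. To check this, one needs only the first
homology group and the Euler characteristic.
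\end{abstract}

Throughout, $E$ is a smoothing of $\R^4$, and homology is integral unless
stated otherwise. Following Taylor \cite{Ta}, we say that $E$ has \emph{few
symmetries} if no Riemannian metric on $E$ of class $C^1$ or better, complete
or not, has infinitely many isometries. A topologically flat $3$--sphere
$S\subset E$ is a \emph{barrier} if $e(S)$ meets $S$ for every smooth embedding
$e$ of an open neighborhood of $S$ into $E$. Its \emph{inside} is the
relatively compact component of $E-S$.

\begin{main}[Taylor]
If $E$ contains a barrier whose inside has no smooth embedding in an integral
homology $4$--sphere, then $E$ has few symmetries.
\end{main}

\begin{remarks}
For examples, see \cite[Section 3]{Ta}. Gompf \cite[Theorem 3.5]{Go} observed
that Taylor's argument allows a general compact set in place of the barrier,
and the same is true here.

We keep Taylor's two steps, which are to prove that the isometry group is
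compact and then to exclude circles. The use of Smith theory and of a
symplectic splitting of the homology of a surface also comes from \cite{Ta}.
The real work is in the second step. There Taylor identifies $E/S^1$ as a
contractible $3$--manifold, using Oliver's solution of the Conner conjecture
\cite{Ol}. He modifies a piece of it by surgery, builds a new $S^1$--manifold
over the result, and computes its cohomology with a spectral sequence,
distinguishing two kinds of fixed set along the way. We replace all of this by
gluing a domain in $E$ to a second copy of itself. The orbit space of $E$ never
appears, and one argument covers all actions. The gluing map is modeled on the
classical construction of homology $3$--spheres from Heegaard splittings, which
Tonkonog \cite{To} uses to embed $3$--manifolds in homology spheres.
\end{remarks}

\begin{proof}
Theorem~\ref{compact}, applied to the barrier, shows that the isometry group of
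any $C^1$ metric is a compact Lie group. If it were infinite, it would contain
a circle. Then $E$ would carry an effective circle action, which we may take to
be smooth by the remark in Section~1. Theorem~\ref{double}, applied to the
closure of the inside, would embed the inside in a homology $4$--sphere.
\end{proof}

\section{Compactness of the isometry group.}

The barrier enters only through the following statement.

\begin{theorem}\label{compact}
Suppose that a compact set $S\subset E$ meets its image under every
diffeomorphism of $E$. Then the isometry group $G$ of any $C^1$ metric on $E$
is a compact Lie group.
\end{theorem}

\begin{proof}
By the Myers--Steenrod theorem, $G$ is a Lie group in the compact-open topology
and consists of $C^1$ diffeomorphisms (\cite{MS}; for $C^1$ metrics see
\cite[Sections 2 and 6]{MT}). Such maps can be approximated by smooth
diffeomorphisms \cite[Chapter 2]{Hi}, so none of them moves $S$ off itself.
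Thus
\[
G=\{g\in G\mid g(S)\cap S\neq\emptyset\}.
\]
By the theorem of van Dantzig and van der Waerden (\cite{DW}; see also
\cite{Ma}), the isometry group of a connected, locally compact metric space
acts properly. So the set on the right is compact.
\end{proof}

\begin{remark}
If the metric is smooth, a circle in $G$ acts smoothly. For a $C^1$ metric one
needs two standard regularity facts, which are left implicit in \cite{Ta}. A
continuous action of a Lie group by $C^1$ diffeomorphisms is a $C^1$ action
\cite[Chapter V]{MZ}. A manifold with a $C^1$ action of a compact Lie group is
equivariantly $C^1$ diffeomorphic to a smooth manifold with a smooth action
\cite{MSh,Il}. Since $C^1$ diffeomorphic smooth manifolds are diffeomorphic, a
circle in $G$ again yields a smooth effective circle action on $E$.
\end{remark}

\section{Circle actions and twisted doubles.}

It remains to prove the following form of \cite[Theorem 2.1]{Ta}. By a
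\emph{domain} we mean a compact, connected, smooth submanifold of codimension
zero.

\begin{theorem}\label{double}
Let $S^1$ act smoothly and effectively on $E$. Then every compact set
$K\subset E$ lies in the interior of a domain $N$ such that $N\cup_\Phi N$ is
an integral homology $4$--sphere for some diffeomorphism $\Phi$ of
$\partial N$.
\end{theorem}

We use two textbook facts about smooth actions \cite[Chapter III]{Br}. The
first is Smith's theorem: if a group of prime order $q$ acts on a mod $q$
acyclic manifold, its fixed set is mod $q$ acyclic. The second is that a
compact manifold with a circle action has the same Euler characteristic as its
fixed set. We first choose $N$, and then $\Phi$.

\begin{lemma}\label{domain}
The set $K$ lies in the interior of an invariant domain $N$ with connected
boundary $Y$ and with $\chi(N)=1$. Moreover, the action on $Y$ is free outside
a non-empty invariant link $L$ whose components are null-homotopic in $N$.
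\end{lemma}

\begin{proof}
For each prime $q$, let $P_q$ be the fixed set of the subgroup of order $q$.
The action is free off the union of these sets. Each $P_q$ is a properly
embedded invariant submanifold of positive even codimension, so by Smith's
theorem it is a point or a plane. (For odd $q$ its normal bundle is complex, so
it is orientable and cannot be $\R P^2$.)

A circle action on a plane is conjugate to an action by rotations, possibly
trivial, as one sees by uniformizing an invariant metric. So the circle fixes
some point $p\in P_2$. This point lies in every $P_q$, and each of the planes
has a coordinate $z$, centered at $p$, in which the action is by rotations. In
such a plane, any subgroup fixes either $p$ alone or everything. Hence distinct
planes meet only at $p$, and $E^{S^1}$ is $\{p\}$ or $P_2$. There are at most
two planes, because each is a coordinate axis in a chart $\C\oplus\C$ at $p$ in
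which the action is linear and diagonal.

Choose a smooth proper function $f\colon E\to[0,\infty)$ whose restriction to
each plane vanishes near $p$, is at most $1$ for $|z|\le1$, and equals $|z|$ for
$|z|\geq 1$. (Define it on a thin neighborhood of the planes, and patch it to
any non-negative proper function by a partition of unity.) Averaging over the
circle keeps these properties and makes $f$ invariant. Enlarge $K$ so that it
is connected and contains $p$, and take a regular value $c>1$ with $f<c$
on~$K$.

A generic proper ray from $p$ crosses $f^{-1}(c)$ an odd number of times, so it
crosses some component $Y$ of $f^{-1}(c)$ an odd number of times. By the
Jordan--Brouwer theorem, $Y$ bounds a domain $N$. The interior of $N$ contains
$p$, and hence $K$. Both $Y$ and $N$ are invariant, since the circle is
connected. Each plane runs from $p$ to infinity and can meet $Y$ only where
$|z|=c$, so it meets $N$ exactly in the disk $|z|\leq c$.

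In particular $N^{S^1}$ is a point or a disk, and $\chi(N)=1$. Let $L$ consist
of the boundaries of the disks together with one free orbit in $Y$. This orbit
is also null-homotopic in $N$: join it to $p$ by a path, and take the orbits of
the points of the path.
\end{proof}

Let $W$ be the closure of $E-N$, and let $A$ and $B$ be the kernels of the maps
from $H_1(Y)$ to $H_1(N)$ and to $H_1(W)$. Since $E$ is acyclic, the
Mayer--Vietoris map $H_1(Y)\to H_1(N)\oplus H_1(W)$ is an isomorphism. Therefore
\begin{equation}\label{split}
H_1(Y)=A\oplus B\qquad\text{and}\qquad H_1(N)=H_1(Y)/A .
\end{equation}

\begin{lemma}\label{twist}
Some orientation-preserving diffeomorphism $\Phi$ of $Y$ satisfies
$A+\Phi_*A=H_1(Y)$.
\end{lemma}

\begin{proof}
Let $T$ be a closed invariant tubular neighborhood of $L$ in $Y$. The closure
of $Y-T$ is a principal circle bundle over a compact, connected, oriented
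surface $Q$ with non-empty boundary, so it is a product $Q\times S^1$. Cap off
$Q$ with disks to get a closed surface $F$. Extend the projection
$Q\times S^1\to Q$ to a continuous map $\pi\colon Y\to F$ that sends $T$ into
the caps.

By general position, every class in $H_1(Y)$ comes from $H_1(Q\times S^1)$. The
group $H_1(F)$ is the quotient of $H_1(Q\times S^1)$ by the fiber and the
boundary circles of $Q$. These curves can be taken in $T$, and every loop in $T$
is null-homotopic in $N$. Hence
\begin{equation}\label{kernel}
\pi_*\colon H_1(Y)\to H_1(F)\ \text{ is onto, and }\ \ker\pi_*\subset A .
\end{equation}

We claim that the intersection form of $F$ vanishes on $\pi_*A$ and on
$\pi_*B$. Represent two classes in $A$ by curves $x$ and $y$ in $Q\times S^1$
with transverse projections. Under the action, $y$ sweeps out a $2$--cycle
$S^1y$ in $Y$. The curve $x$ meets it once over each crossing of the
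projections, so
\[
\pi_*x\cdot\pi_*y=\pm\,x\cdot S^1y .
\]
Now $y$ bounds a chain in the invariant manifold $N$, and this chain sweeps out
one bounded by $S^1y$. Thus $x$ and $S^1y$ both bound in $N$, and their
intersection number in $\partial N$ is zero. The same argument with $W$ in
place of $N$ applies to $B$.

By \eqref{split} and \eqref{kernel}, $H_1(F)=\pi_*A+\pi_*B$. As the
intersection form is unimodular, the claim implies that this sum is direct and
that the form makes each summand the dual of the other. Take a basis $a_i$ of
$\pi_*A$ and the dual basis $b_i$ of $\pi_*B$. The automorphism
$a_i\mapsto b_i$, $b_i\mapsto -a_i$ of $H_1(F)$ preserves the form. Every such
automorphism is induced by an orientation-preserving diffeomorphism $\phi$ of
$F$ \cite[Theorem 6.4]{FM}, and after an isotopy $\phi$ is the identity near
the caps.

Let $\Phi$ be $\phi\times\mathrm{id}$ on $Q\times S^1$ and the identity on $T$.
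Then $\pi\Phi=\phi\pi$, so
\[
\pi_*(A+\Phi_*A)=\pi_*A+\pi_*B=H_1(F).
\]
Since $A$ contains $\ker\pi_*$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{double}]
The twisted double $X=N\cup_\Phi N$ is a closed, connected, orientable, smooth
$4$--manifold. The Mayer--Vietoris sequence, \eqref{split} and
Lemma~\ref{twist} give
\[
H_1(X)\cong H_1(Y)/(A+\Phi_*A)=0 .
\]
By Poincar\'e duality, $H_3(X)=0$ and $H_2(X)$ is free, of rank $\chi(X)-2$.
But $\chi(X)=2\chi(N)-\chi(Y)=2$. Hence $X$ is an integral homology
$4$--sphere.
\end{proof}

\end{document}
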